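\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bB}{{\mathbb{B}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bD}{{\mathbb{D}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\rC}{{\mathrm{C}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ol}{\overline}
\newcommand{\mt}{\varnothing}

\begin{document}

\title[Tensor algebras over uniform algebras]{Isomorphisms of semicrossed products and tensor algebras over uniform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the semicrossed products of uniform algebras by arbitrary
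endomorphisms up to algebraic isomorphism. Two of them are isomorphic exactly
when the systems are conjugate, apart from a direct summand on which a rotation
of a disc factor is reversed. For two or more endomorphisms of a uniform algebra
without zero divisors, there is no exception: the tensor algebra determines the
system up to conjugacy and a permutation of the maps. In both cases, isomorphic
algebras are completely isometrically isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Pet}, Peters attached a nonself-adjoint operator algebra, the
semicrossed product, to a continuous map of a compact space into itself.
His construction grew out of the work of Arveson \cite{Ar} and Arveson and
Josephson \cite{AJ}. From the beginning, the main question was whether the
algebra remembers the map. After partial results in these papers and those of
Hadwin and Hoover \cite{HH} and Power \cite{Pow}, Davidson and Katsoulis
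\cite{DK2} proved that the algebraic structure alone determines the map up to
conjugacy.

When the map is holomorphic, one would like an algebra that records the complex
structure as well. This is obtained by replacing the continuous functions with a
uniform algebra. Semicrossed products of the disc algebra were studied by Hoover,
Peters and Wogen \cite{HPW} and by Buske and Peters \cite{BP}. They were
classified in \cite{DK2}, along with those of some other planar function
algebras. Here the answer contains a surprise: a rotation of the disc and its
inverse give isomorphic algebras. As far as we know, there has been no
classification for general uniform algebras, or even for holomorphic self-maps
of a ball or polydisc in several variables.

For a family of continuous maps, the corresponding object is the tensor algebra
of Davidson and Katsoulis \cite{DK}. They showed that it determines the family up
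to piecewise conjugacy. The converse is false, by an example of Bilich \cite{Bil}.
Katsoulis and Ramsey \cite{KR} found a complete invariant for completely isometric
isomorphism, with arbitrary unital C*-algebras as coefficients. For recent results
on stable isomorphism, see \cite{KMWY}. All of this work concerns self-adjoint
coefficient algebras.

In this paper, we solve the isomorphism problem for one endomorphism of an
arbitrary uniform algebra (Theorem~\ref{T:one}). The phenomenon found in the disc,
with parameters added, turns out to be the only obstruction to conjugacy. We also
solve the problem for two or more endomorphisms of a uniform algebra without zero
divisors (Theorem~\ref{T:many}), where even this obstruction disappears. This
includes $A(\Omega)$ and $H^\infty(\Omega)$ for every bounded domain $\Omega$ in
$\bC^d$. The endomorphisms need not be injective or surjective, and the
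isomorphisms are not assumed to be continuous. For several endomorphisms of an
algebra with zero divisors, we obtain only a necessary condition, assuming that
the spectrum is connected (Theorem~\ref{T:connected}).

As in \cite{HH,DK2,DK}, our tools are characters and two-dimensional nest
representations. The character space is fibred by balls over the spectrum of the
coefficient algebra. In the self-adjoint case, these balls are the maximal analytic
sets, and so every isomorphism preserves them. That argument is not available here,
because the spectrum has analytic structure of its own. Instead we use nest
representations to recognize all of the fibres except for certain discs. A metric
argument then shows that each remaining disc is either preserved or moved to a
transverse position, and that the transverse discs fill a clopen set.

\section{Preliminaries}

Let $A$ be a unital uniform algebra, regarded as an algebra of functions on its
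maximal ideal space $X$. Its unital endomorphisms are the maps
$f\mapsto f\circ\sigma$, where $\sigma:X\to X$ is continuous and
$A\circ\sigma\subset A$. A \textit{system} $(A,\sigma)$ consists of $A$ and
a tuple $\sigma=(\sigma_1,\dots,\sigma_n)$ of such maps, with $1\le n<\infty$.
Let $(B,\tau)$ be another system, with maximal ideal space $Y$ and $m$ maps.
The two systems are \textit{conjugate} if $m=n$ and there are a homeomorphism
$h:X\to Y$ and a permutation $\rho$ so that $B\circ h=A$ and
$h\sigma_i=\tau_{\rho(i)}h$ for all $i$.

For a word $w=i_k\dots i_1$ in the letters $1,\dots,n$, let
$\sigma_w=\sigma_{i_k}\circ\dots\circ\sigma_{i_1}$. Take a Hilbert space with
orthonormal basis $\{\xi_w\}$ indexed by all words. For each $x\in X$, define
\[
 \pi_x(f)\xi_w=f(\sigma_w(x))\xi_w \quad\text{and}\quad \pi_x(s_i)\xi_w=\xi_{iw}.
\]
We identify $f$ and $s_i$ with the direct sums of these operators over $x\in X$.
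The $s_i$ are isometries with orthogonal ranges, and $fs_i=s_i(f\circ\sigma_i)$.
The \textit{tensor algebra} is
\[
 \A(A,\sigma)=\ol{\operatorname{span}}\{s_wf: f\in A,\ w \text{ a word}\}.
\]
When $n=1$, this is the \textit{semicrossed product}, written $A\times_\sigma\bZ_+$.

The algebra $\A(A,\sigma)$ is contained in the tensor algebra
$\A(\rC(X),\sigma)$ of \cite{DK}. We need the universal property of the latter
\cite[Chapter~2]{DK}: if $\pi$ is a unital $*$-representation of $\rC(X)$ and
$[T_1\ \dots\ T_n]$ is a row contraction satisfying
$\pi(f)T_i=T_i\pi(f\circ\sigma_i)$, then $s_wf\mapsto T_w\pi(f)$ extends to a
completely contractive homomorphism. In particular, for $z\in\bT$ there is a
\textit{gauge automorphism} of $\A(A,\sigma)$ which fixes $A$ and sends $s_i$ to
$zs_i$.

The Fourier coefficients $E_w(a)(x)=\langle\pi_x(a)\xi_\mt,\xi_w\rangle$ are
contractive maps of $\A=\A(A,\sigma)$ into $A$. They determine $a$, because
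$\pi_x(a)\xi_v=\sum_wE_w(a)(\sigma_v(x))\xi_{wv}$. The map $E=E_\mt$ is a
homomorphism, and
\begin{equation}\label{E:leibniz}
 E_i(ab)=(E(a)\circ\sigma_i)\,E_i(b)+E_i(a)E(b).
\end{equation}
We also have
\begin{equation}\label{E:shift}
 a=E(a)+\sum_{i=1}^ns_ia_i, \quad\text{where } a_i=s_i^*(a-E(a))\in\A.
\end{equation}
These formulas are checked on polynomials and extend by continuity.
Set $J=\ker E$. If $a\in J^k$, then $E_w(a)=0$ for $|w|<k$. Hence
$\bigcap_kJ^k=\{0\}$.

The following argument goes back to Donsig, Hudson and Katsoulis \cite{DHK}.

\begin{lemma}\label{L:cts}
Every algebra isomorphism $\varphi$ of a Banach algebra onto $\A$ is bounded.
\end{lemma}

\begin{proof}
Let $\mathfrak S$ be the separating space of $\varphi$. Sinclair's stability lemma
\cite[Lemma~1.6]{Sin} states that if $T_k$ and $R_k$ are bounded operators with
$\varphi T_k=R_k\varphi$, then the closures of $R_1\cdots R_k\mathfrak S$ are
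eventually constant. Apply this with left multiplication by $\varphi^{-1}(s_1)$
and $s_1$. As $s_1$ is an isometry, the spaces $s_1^k\mathfrak S$ are closed.
So for some $N$, we have $s_1^N\mathfrak S\subset\bigcap_kJ^k=\{0\}$.
Thus $\mathfrak S=\{0\}$, and the closed graph theorem applies.
\end{proof}

If $K$ is a uniform algebra on a compact space $Z$, let $K[\bD]$ denote the uniform
closure on $Z\times\ol\bD$ of the polynomials in the second variable with
coefficients in $K$. Call $u\in K$ \textit{unitary} if $|u|=1$ and $\bar u\in K$.
Then $R_u(k,\zeta)=(k,u(k)\zeta)$ induces an automorphism of $K[\bD]$.

\section{Characters and nest representations}

Let $\M$ be the character space of $\A=\A(A,\sigma)$, and let $\hat a$ be the
Gelfand transform of $a\in\A$. Restriction to $A$ defines a continuous map
$p:\M\to X$. We call $\Phi_x=p^{-1}(x)$ the \textit{fibre} over $x$.
Let $n(x)$ be the number of indices $i$ with $\sigma_i(x)=x$.

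A character $\theta\in\Phi_x$ is determined by the scalars $\lambda_i=\theta(s_i)$.
Since $\|\sum c_is_i\|=\|c\|_2$, we have $\|\lambda\|_2\le1$. The covariance
relations force $\lambda_i=0$ unless $\sigma_i(x)=x$. By the universal property,
every such $\lambda$ occurs, and we write $\theta=\theta_{x,\lambda}$.
So $\Phi_x$ is homeomorphic to the closed unit ball of $\bC^{n(x)}$, and each
$\hat a$ is holomorphic on its interior. We call $\theta_{x,\lambda}$
\textit{interior} if $\|\lambda\|_2<1$, and we call $\theta_{x,0}$ the
\textit{centre} of $\Phi_x$. A fibre is \textit{trivial} if it is a single point.
Observe that $\M$ is connected if and only if $X$ is connected.

A bounded representation of $\A$ into the upper triangular $2\times2$ matrices has
two characters $\eta,\theta$ on the diagonal. Its corner is a bounded functional $d$
such that
\[
 d(ab)=\eta(a)d(b)+d(a)\theta(b).
\]
For $\eta\ne\theta$, let $\Ext(\eta,\theta)$ be the space of all such functionals
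modulo the multiples of $\eta-\theta$. The non-zero classes come from nest
representations. We say that $\eta$ is \textit{linked to} $\theta$ if
$\eta\ne\theta$ and $\Ext(\eta,\theta)\ne0$. By Lemma~\ref{L:cts}, these spaces are
invariant under algebraic isomorphism.

\begin{lemma}\label{L:links}
Let $\theta\in\Phi_x$ and $\eta\in\Phi_y$ be distinct characters.
\begin{enumerate}[\em(a)]
\item If $y\ne x$, then every functional $d$ as above agrees on $A$ with a multiple of
$\eta-\theta$. Moreover
\[ \dim\Ext(\eta,\theta)\le|\{i:\sigma_i(x)=y\}|, \]
with equality when $\eta$ and $\theta$ are interior.
\item If $y=x$ and $n(x)\ge2$, and both characters are interior, then $\eta$ is linked
to $\theta$.
\end{enumerate}
In particular, if $\eta$ is linked to $\theta$, then
$y\in\{x,\sigma_1(x),\dots,\sigma_n(x)\}$.
\end{lemma}

\begin{proof}
Suppose that $y\ne x$. For $f,g\in A$, the identity $d(fg)=d(gf)$ reads
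\[ d(f)(g(y)-g(x))=d(g)(f(y)-f(x)). \]
Choosing $g$ with $g(y)\ne g(x)$ proves the first assertion. So each class has a unique
representative $d$ vanishing on $A$, and it is determined by the numbers $d(s_i)$.
The covariance relations give $f(y)d(s_i)=d(s_i)f(\sigma_i(x))$. Hence $d(s_i)=0$
unless $\sigma_i(x)=y$. This proves the inequality.

Now let $\eta=\theta_{y,\mu}$ and $\theta=\theta_{x,\lambda}$ be interior, where $y=x$ is
allowed. Let $c\in\bC^n$ be supported on $\{i:\sigma_i(x)=y\}$, and put
\[
 \pi(f)=\begin{bmatrix}f(y)&0\\0&f(x)\end{bmatrix}\quad\text{and}\quad
 T_i=\begin{bmatrix}\mu_i&\varepsilon c_i\\0&\lambda_i\end{bmatrix}.
\]
These satisfy the covariance relations, and $[T_1\ \dots\ T_n]$ is a contraction for
small $\varepsilon>0$. The universal property yields a bounded $d$ with $d|_A=0$ and
$d(s_i)=c_i$. This gives equality in (a). For (b), take $c$ which is not a multiple of
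$\mu-\lambda$.
\end{proof}

\section{Comparing the fibres}

In this section and the next, we suppose that $\A(A,\sigma)$ and $\A(B,\tau)$ are
algebraically isomorphic. By Lemma~\ref{L:cts}, we may regard them as one Banach
algebra $\A$ with two equivalent norms. The generators for the second system are
denoted by $t_1,\dots,t_m$, and the other objects attached to it are written $E'$,
$J'$, $p':\M\to Y$ and $\Phi'_y$. We refer to the sets $\Phi_x$ as $A$-fibres and to
the sets $\Phi'_y$ as $B$-fibres. Each statement below has a counterpart in which the
two systems are exchanged.

\begin{definition}
A subset of $\M$ is a \textit{shared fibre} if it is both an $A$-fibre and a $B$-fibre.
The fibre $\Phi_y$ is \textit{essential} if $n(y)\ge2$, or if $y=\sigma_i(x)$ for some
$i$ and some $x\ne y$. It is a \textit{transverse disc} if $n(y)=1$ and every
$\hat t_j$ is constant on $\Phi_y$.
\end{definition}

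The functions $\hat t_j$ separate the points of each $B$-fibre. So a transverse disc
$\Phi_y$ meets each $B$-fibre in at most one point.

\begin{lemma}\label{L:essential}
Every essential $A$-fibre is contained in a single $B$-fibre. Consequently, transverse
discs are not essential, and $\Phi_y$ is shared whenever $n(y)\ge2$.
\end{lemma}

\begin{proof}
Let $\Phi_y$ be essential. By Lemma~\ref{L:links}, there is a character $\theta$ such
that every interior $\eta\ne\theta$ in $\Phi_y$ is linked to $\theta$. These characters
form a dense connected subset of $\Phi_y$. By the same lemma for $(B,\tau)$, the map $p'$
takes only finitely many values on this subset. Hence $p'$ is constant on $\Phi_y$.

If $n(y)\ge2$, then invariance of domain shows that the $B$-fibre containing $\Phi_y$ also
has complex dimension at least two. So it is essential, and lies in an $A$-fibre.
That fibre must be $\Phi_y$.
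\end{proof}

To handle the one-dimensional fibres, we need a rigidity property of disc factors.
It is in the spirit of H.~Cartan's theorem on automorphisms of product domains.
Formula \eqref{E:max} below is a version for point derivations of the product
property of the Carath\'eodory metric \cite{JP}.

\begin{lemma}\label{L:disc}
Let $\U$ be a uniform algebra on a compact space $W$. Suppose that there are
identifications $W=Z\times\ol\bD$ and $W=Z'\times\ol\bD$ under which $\U=K[\bD]$ and
$\U=K'[\bD]$. Let $s$ and $t$ be the two disc coordinates. If $t$ is not constant on
$\Delta=\{z\}\times\ol\bD$, then $t|_\Delta$ is a M\"obius automorphism of the disc,
and $\Delta$ is one of the discs $\{z'\}\times\ol\bD$.
\end{lemma}

\begin{proof}
Let $\partial$ be differentiation with respect to $s$ at the point $(z,0)$. This is a point
derivation of norm one. We first show that every bounded point derivation $\delta$ at
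$(z,0)$ satisfies
\begin{equation}\label{E:max}
 \|\delta\|=\max\{\|\delta-\delta(s)\partial\|,\ |\delta(s)|\}.
\end{equation}
Put $c=\delta(s)$ and $\delta_0=\delta-c\partial$. Checking on polynomials, we see that
$\delta_0(f)=\delta(f(\cdot,0))$. So $\alpha:=\|\delta_0\|$ equals $\|\delta|_K\|$,
and $\|\delta\|\ge\max\{\alpha,|c|\}$.

Suppose that $|c|<\alpha$. If $g\in K$ and $\|g\|<1$, then replacing $g$ by
$(g-g(z))/(1-\ol{g(z)}g)$ does not decrease $|\delta(g)|$. So there is $g\in K$ with
$\|g\|\le1$, $g(z)=0$ and $\delta(g)=c$. Substituting $g$ for $s$ is a contractive
homomorphism of $\U$ into $K$, and $\delta(f)=\delta(f(\cdot,g))$. Thus
$\|\delta\|\le\alpha$. By continuity, $\|\delta_0+c\partial\|\le\alpha$ whenever
$|c|\le\alpha$. If $|c|>\alpha>0$, then $\delta$ is a convex combination of the two
derivations $\pm|c|\alpha^{-1}\delta_0+c\partial$. Both have norm at most $|c|$ by the case
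just treated. The case $\alpha=0$ is clear, and \eqref{E:max} follows.

Now take any interior point $\omega$ of $\Delta$ at which $t|_\Delta$ has non-zero
derivative. Then $|t(\omega)|<1$. After composing $s$ and $t$ with M\"obius maps, we may
assume that both vanish at $\omega$. Let $\partial$ and $\partial'$ be the derivations at
$\omega$ along the discs of the two product structures. Then $\partial(t)\ne0$.

Suppose that $\partial$ and $\partial'$ are linearly independent. Their span has the two
bases
\[
 \{\partial'-\partial'(s)\partial,\ \partial\}\quad\text{and}\quad
 \{\partial-\partial(t)\partial',\ \partial'\}.
\]
By \eqref{E:max}, each of them, once normalized, is isometrically equivalent to the
standard basis of complex $\ell^\infty_2$. Isometries of this space permute the coordinate
axes. So $\partial$ is a multiple of $\partial'$ or of $\partial-\partial(t)\partial'$.
The first option contradicts independence, and the second gives $\partial(t)=0$.

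Therefore $\partial=\partial(t)\partial'$, and $|\partial(t)|=1$. By the Schwarz lemma,
$t|_\Delta$ is a M\"obius automorphism. So the argument applies at every interior point of
$\Delta$. Since $\partial'$ annihilates $K'$, every function in $K'$ is constant on
$\Delta$. Hence $\Delta$ lies in some $\{z'\}\times\ol\bD$, and it fills this disc because
$t(\Delta)=\ol\bD$.
\end{proof}

\begin{lemma}\label{L:dichotomy}
If $n(x)=1$, then $\Phi_x$ is either a transverse disc or a shared fibre. In the second
case, some $\hat t_j$ is a M\"obius automorphism on $\Phi_x$. In particular, every
non-trivial essential fibre is shared.
\end{lemma}

\begin{proof}
Fix $i$ and $j$. Let $Z_0$ be the set of $x\in X$ such that $n(x)=1$, $\sigma_i(x)=x$ and
$\hat t_j$ is not identically zero on $\Phi_x$. Define $Z_0'\subset Y$ in the same way,
using $\tau_j$ and $\hat s_i$.

For $x\in Z_0$, the characters $\theta\in\Phi_x$ with $\theta(s_i)\theta(t_j)\ne0$ are
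dense in $\Phi_x$. If $\theta$ is one of them, then $\tau_j$ fixes $p'(\theta)$.
The $B$-fibre through $\theta$ is one-dimensional, since otherwise it would be shared by
Lemma~\ref{L:essential}, and so equal to the disc $\Phi_x$. Thus $p'(\theta)\in Z_0'$.
By symmetry, $p^{-1}(Z_0)$ and $p'^{-1}(Z_0')$ have the same closure $W$.

We have
\[ W=\{\theta_{x,\zeta e_i}:x\in\ol{Z_0},\ \zeta\in\ol\bD\}\cong\ol{Z_0}\times\ol\bD. \]
The uniform closure of $\hat\A|_W$ is $K[\bD]$, where $K$ is the closure of
$A|_{\ol{Z_0}}$ and the disc coordinate is $\hat s_i$. The second system gives another
such description, with coordinate $\hat t_j$.

Now suppose that $n(x)=1$, $\sigma_i(x)=x$ and $\hat t_j$ is not constant on $\Phi_x$.
By Lemma~\ref{L:disc}, $\hat t_j$ is a M\"obius automorphism on $\Phi_x$, and $\Phi_x$ lies
in a $B$-fibre. As before, this fibre is one-dimensional, so it equals $\Phi_x$.
The last assertion now follows from Lemma~\ref{L:essential}.
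\end{proof}

Let $\M_\perp$ be the union of the transverse discs of both systems. By
Lemmas~\ref{L:essential} and \ref{L:dichotomy}, its complement $\M_\parallel$ is the union
of the shared fibres, including the trivial ones.

\begin{lemma}\label{L:trap}
If $\eta$ is linked to $\theta$ and $\eta$ lies on a transverse disc, then $\theta$ lies on
that disc.
\end{lemma}

\begin{proof}
We may suppose that the disc is $\Phi_y$. If $p(\theta)\ne y$, then
$y=\sigma_i(p(\theta))$ for some $i$ by Lemma~\ref{L:links}. So $\Phi_y$ is essential,
contrary to Lemma~\ref{L:essential}.
\end{proof}

\begin{theorem}\label{T:clopen}
The set $\M_\perp$ is closed and open in $\M$.
\end{theorem}

\begin{proof}
Let $x_\alpha\to x$ be a net for which each $\Phi_{x_\alpha}$ is a transverse disc.
Passing to a subnet, we may assume that one map $\sigma_i$ fixes every $x_\alpha$.
Then $\sigma_i(x)=x$, and every $\hat t_j$ is constant on the disc
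$\{\theta_{x,\zeta e_i}:\zeta\in\ol\bD\}$. So $\Phi_x$ is non-trivial and not shared, and hence
it is a transverse disc. The same holds for $B$-fibres. Thus $\M_\perp$ is closed.

Suppose that a net $\theta_\alpha$ in $\M_\parallel$ converges to a point of $\M_\perp$.
By symmetry, we may assume that the limit lies on a transverse disc $\Phi_x$.
Let $\sigma_i$ be the map which fixes $x$.

We claim that $x$ has a neighbourhood $U$ over which no non-trivial fibre is shared.
Points near $x$ are not fixed by any map other than $\sigma_i$. So if the claim fails, there
are shared discs over a net converging to $x$. By Lemma~\ref{L:dichotomy}, we may assume
that one function $\hat t_j$ is a M\"obius automorphism on all of them. These M\"obius maps
converge uniformly on $\ol\bD$ to the constant $\hat t_j|_{\Phi_x}$, which is impossible.

Put $x_\alpha=p(\theta_\alpha)$. Eventually both $x_\alpha$ and $\sigma_i(x_\alpha)$ belong
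to $U$. Then $\{\theta_\alpha\}$ is a trivial shared fibre. In particular,
$\sigma_i(x_\alpha)\ne x_\alpha$, and $\theta_\alpha$ annihilates $s_i$ and every $t_j$.
Let $\eta_\alpha=\theta_{\sigma_i(x_\alpha),0}$, which is linked to $\theta_\alpha$.
We have $p'(\eta_\alpha)\ne p'(\theta_\alpha)$, because the $B$-fibre of $\theta_\alpha$ is
trivial. So the $B$-fibre through $\eta_\alpha$ is essential by Lemma~\ref{L:links}. If it
were non-trivial, it would be shared, contradicting the choice of $U$. Therefore
$\eta_\alpha$ also annihilates $s_i$ and every $t_j$.

By \eqref{E:leibniz}, the functional $d_\alpha(a)=E_i(a)(x_\alpha)$ satisfies
\[ d_\alpha(ab)=\eta_\alpha(a)d_\alpha(b)+d_\alpha(a)\theta_\alpha(b). \]
Use \eqref{E:shift} for the second system to write $s_i=b+\sum_jt_jc_j$ with $b\in B$ and
$c_j\in\A$. Then $\eta_\alpha(b)=\theta_\alpha(b)=0$. So $d_\alpha(b)=0$ by
Lemma~\ref{L:links}(a) applied to $(B,\tau)$. It follows that
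\[
 1=d_\alpha(s_i)=\sum_{j=1}^mE_i(t_j)(x_\alpha)\,\theta_\alpha(c_j).
\]
However $E_i(t_j)(x_\alpha)$ converges to $E_i(t_j)(x)$. This is the derivative of
$\hat t_j|_{\Phi_x}$ at the centre, and so it is zero. This contradiction shows that
$\M_\parallel$ is closed.
\end{proof}

\section{Recovering the system}

We begin with the case in which no disc is transverse.

\begin{lemma}\label{L:shared}
Suppose that $\M=\M_\parallel$. Then $n=m$, and there is a homeomorphism $h:X\to Y$ with
$B\circ h=A$ such that for every $x\in X$, the two lists
\[
 h\sigma_1(x),\dots,h\sigma_n(x)\quad\text{and}\quad\tau_1h(x),\dots,\tau_nh(x)
\]
agree up to order.
\end{lemma}

\begin{proof}
The quotient maps $p$ and $p'$ have the same fibres. So $p'=hp$ for a homeomorphism $h$.
If $b\in B$, then $b\circ h(x)=\theta_{x,0}(b)=E(b)(x)$. Thus $B\circ h\subset A$, and
equality holds by symmetry.

For $y\ne x$, Lemma~\ref{L:links}(a) gives
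\[
 |\{i:\sigma_i(x)=y\}|=\dim\Ext(\theta_{y,0},\theta_{x,0})\le|\{j:\tau_jh(x)=h(y)\}|.
\]
The reverse inequality follows by symmetry. For $y=x$, both cardinalities equal the complex
dimension of the ball $\Phi_x=\Phi'_{h(x)}$.
\end{proof}

\begin{theorem}\label{T:connected}
Suppose that $\A(A,\sigma)$ and $\A(B,\tau)$ are algebraically isomorphic, that $X$ is
connected, and that $\max\{n,m\}\ge2$. Then every fibre is shared. Hence the conclusions of
Lemma~$\ref{L:shared}$ hold.
\end{theorem}

\begin{proof}
Since $\M$ is connected, Theorem~\ref{T:clopen} shows that it is enough to rule out
$\M=\M_\perp$. So suppose that $\M=\M_\perp$. By symmetry, we may take $n\ge2$.

First we show that some $A$-fibre is a transverse disc. Otherwise all $A$-fibres are
trivial. Then $\M=X$, the map $\sigma_1$ has no fixed point, and every character lies on a
transverse $B$-fibre. As $\sigma_1(\theta)$ is linked to $\theta$, Lemma~\ref{L:trap} shows
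that $\sigma_1$ maps each of these discs into itself. This contradicts Brouwer's fixed point
theorem.

Let $\Phi_x$ be a transverse disc. Since $n\ge2$, there is an index $i$ with
$\sigma_i(x)\ne x$. The character $\eta=\theta_{\sigma_i(x),0}$ is linked to every interior
point of $\Phi_x$. It lies on a transverse disc, and by Lemma~\ref{L:trap} this disc contains
the interior of $\Phi_x$. It cannot be an $A$-fibre, because $\eta\notin\Phi_x$. It cannot be
a $B$-fibre, because those meet $\Phi_x$ in at most one point.
\end{proof}

For a single map, the transverse case does occur. We now describe it completely.

\begin{lemma}\label{L:transverse}
Suppose that $n=m=1$ and $\M=\M_\perp$. Then there are a uniform algebra $K$ and a unitary
$u\in K$ such that $(A,\sigma)$ is conjugate to $(K[\bD],R_u)$ and $(B,\tau)$ is conjugate to
$(K[\bD],R_{\bar u})$.
\end{lemma}

\begin{proof}
Write $s=s_1$ and $t=t_1$. Identify $X$ and $Y$ with the sets of centres of the fibres, so
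that $X=\{\hat s=0\}$ and $Y=\{\hat t=0\}$. Then $E$ and $E'$ are given by restricting Gelfand
transforms to $X$ and $Y$. By hypothesis, $\hat t$ is constant on each $A$-fibre, and $\hat s$
is constant on each $B$-fibre.

Let $\gamma$ be a gauge automorphism for $(A,\sigma)$. It rotates each $A$-fibre, so it
preserves $Y$. Hence $\gamma(J')=J'$, and $\gamma$ induces an automorphism $\bar\gamma$ of
$B=\A/J'$. By \eqref{E:shift}, $J'/J'^2$ is the free right $B$-module generated by $t$. So
$\gamma(t)\equiv tw$ modulo $J'^2$ for an invertible $w\in B$. Applying $\gamma$ to the relation
$bt=t(b\circ\tau)$ and cancelling $w$, we get
$\bar\gamma(b)\circ\tau=\bar\gamma(b\circ\tau)$. Thus $\tau$ commutes with the rotations of
the $A$-fibres contained in $Y$. Likewise $\sigma$ commutes with the rotations of the
$B$-fibres contained in $X$.

Let $Z=X\cap Y$. We claim that each $\theta\in Z$ is fixed by both $\sigma$ and $\tau$.
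It is the centre of a transverse disc, so it is fixed by one of them, say $\sigma$. If
$\tau(\theta)\ne\theta$, then $\tau(\theta)$ is linked to $\theta$. By Lemma~\ref{L:links} for
$(A,\sigma)$, it lies in the $A$-fibre of $\theta$. But $\tau(\theta)$ is fixed by all
rotations of this fibre, because $\theta$ is. So $\tau(\theta)=\theta$ after all.

Since $\hat s$ is constant on $B$-fibres, $X$ is the union of the $B$-fibres with centres in
$Z$. By the claim, all of these are discs. So $X=Z\times\ol\bD$ with disc coordinate $\hat t$.
The polynomials in $t$ with coefficients in $B$ are dense in $\A$. Therefore
$A=\hat\A|_X=K[\bD]$, where $K$ is the uniform closure of $\hat\A|_Z$. In the same way,
$Y=Z\times\ol\bD$ with coordinate $\hat s$, and $B=K[\bD]$ with the same $K$.

If $f\in K\subset A$, then $f\circ\sigma$ is rotation invariant and agrees with $f$ on $Z$.
So $f\circ\sigma=f$. The composition of the disc coordinate with $\sigma$ is homogeneous of
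degree one. It follows that $\sigma(k,\zeta)=(k,u(k)\zeta)$ for some $u\in K$ with
$\|u\|\le1$. Similarly $\tau(k,\zeta)=(k,v(k)\zeta)$ with $v\in K$ and $\|v\|\le1$.

It remains to show that $uv=1$. Let $b=E'(s)$ be the disc coordinate of $B$, and regard $v$ as
an element of $B$. Then $bt=tvb$ in $\A$. At a point $(k,\zeta)$ of $X$, the functions $E(b)$,
$E(t)$ and $E(v)$ take the values $0$, $\zeta$ and $v(k)$. So applying \eqref{E:leibniz} to
$bt=tvb$ yields
\[
 \zeta\,E_1(b)(k,\zeta)=u(k)v(k)\,\zeta\,E_1(b)(k,\zeta).
\]
On the $A$-fibre centred at $k$, we have $\hat b=\hat s$. Hence $E_1(b)(k,0)=1$. Taking
$\zeta\ne0$ small, we obtain $u(k)v(k)=1$. Thus $|u|=1$ and $v=\bar u$.
\end{proof}

\section{The converse}

Conjugate systems clearly have completely isometrically isomorphic tensor algebras. The next
lemma deals with the remaining case. For $K=\bC$, it is the phenomenon in the disc mentioned
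in the introduction.

\begin{lemma}\label{L:flip}
If $u$ is a unitary in a uniform algebra $K$, then $K[\bD]\times_{R_u}\bZ_+$ and
$K[\bD]\times_{R_{\bar u}}\bZ_+$ are completely isometrically isomorphic.
\end{lemma}

\begin{proof}
Let $z$ be the disc coordinate. The first algebra is generated by $s$, $z$ and the central
subalgebra $K$, and $zs=usz$. Consider a polynomial $a=\sum f_{jl}s^jz^l$ with coefficients in
$K$, or in matrices over $K$. Its norm is the supremum of $\|\pi_{(k,\zeta)}(a)\|$. By the
maximum principle, we may restrict to $|\zeta|=1$.

Define $\tilde\pi_{(k,\zeta)}$ on $\ell^2(\bZ)$ by the same formulas. Thus $s$ acts as the
bilateral shift, and $z$ multiplies $\xi_j$ by $u(k)^j\zeta$. Its restriction to the invariant
subspace spanned by $\{\xi_j:j\ge-N\}$ is unitarily equivalent to $\pi_{(k,u(k)^{-N}\zeta)}$.
These subspaces have dense union. So for fixed $k$,
\[
 \sup_{|\zeta|=1}\|\pi_{(k,\zeta)}(a)\|=\sup_{|\zeta|=1}\|\tilde\pi_{(k,\zeta)}(a)\|.
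\]
The right side is the norm of $\sum f_{jl}(k)U^jV^l$ in the reduced crossed product
$\rC(\bT)\rtimes\bZ$. As $\bZ$ is amenable, this is the universal C*-algebra generated by
unitaries with $VU=u(k)UV$. Interchanging $U$ and $V$ replaces $u(k)$ by its conjugate.
Hence the map which fixes $K$ and interchanges $s$ and $z$ extends to the desired isomorphism.
\end{proof}

We can now state the classification. If $X$ is the disjoint union of two clopen sets, then $A$
splits as a direct sum by the Shilov idempotent theorem. If both sets are invariant under
$\sigma$, then the semicrossed product splits accordingly. In the following statement, either
summand may be absent.

\begin{theorem}\label{T:one}
Let $(A,\sigma)$ and $(B,\tau)$ be systems consisting of a uniform algebra and one map.
Then the following are equivalent:
\begin{enumerate}[\em(i)]
\item $A\times_\sigma\bZ_+$ and $B\times_\tau\bZ_+$ are algebraically isomorphic,
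\item there are a system $(C,\kappa)$, a uniform algebra $K$ and a unitary $u\in K$ such that
$(A,\sigma)$ is conjugate to $(C,\kappa)\oplus(K[\bD],R_u)$ and $(B,\tau)$ is conjugate to
$(C,\kappa)\oplus(K[\bD],R_{\bar u})$,
\item $A\times_\sigma\bZ_+$ and $B\times_\tau\bZ_+$ are completely isometrically isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{L:flip} shows that (ii) implies (iii), and (iii) implies (i) trivially.
Assume (i), and let $X_\perp=\{x:\theta_{x,0}\in\M_\perp\}$. By Theorem~\ref{T:clopen}, this set
is clopen. As the fibres are connected, $\M_\perp=p^{-1}(X_\perp)$.

We claim that $x\in X_\perp$ if and only if $\sigma(x)\in X_\perp$. We may assume that
$\sigma(x)\ne x$, so that $\eta=\theta_{\sigma(x),0}$ is linked to $\theta=\theta_{x,0}$.
If $\eta\in\M_\perp$, then $\theta\in\M_\perp$ by Lemma~\ref{L:trap}. Conversely, let
$\theta\in\M_\perp$. Since $\Phi_x$ is trivial, $\theta$ lies on a transverse disc $\Phi'_y$,
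and $\tau(y)=y$. By Lemma~\ref{L:links} for $(B,\tau)$, we have $\eta\in\Phi'_y$ as well.

Thus the characteristic function $e\in A$ of $X_\perp$ is a central idempotent of $\A$, and
$\hat e$ is the characteristic function of $\M_\perp$. The second system provides a central
idempotent $e'\in B$ with the same Gelfand transform. So $e-e'\in J$. As $(e-e')^3=e-e'$, this
element lies in $\bigcap_kJ^k=\{0\}$. Therefore $e=e'$, and the two semicrossed products split in
the same way. Now apply Lemma~\ref{L:shared} to $(1-e)\A$ and Lemma~\ref{L:transverse} to $e\A$.
\end{proof}

\begin{theorem}\label{T:many}
Let $(A,\sigma)$ and $(B,\tau)$ be systems with $n$ and $m$ maps, where $\max\{n,m\}\ge2$.
Suppose that $A$ has no zero divisors. Then the following are equivalent:
\begin{enumerate}[\em(i)]
\item $\A(A,\sigma)$ and $\A(B,\tau)$ are algebraically isomorphic,
\item $(A,\sigma)$ and $(B,\tau)$ are conjugate,
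\item $\A(A,\sigma)$ and $\A(B,\tau)$ are completely isometrically isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the implication from (i) to (ii) needs proof. By the Shilov idempotent theorem, $X$ is
connected. So by Theorem~\ref{T:connected}, we may assume that $A=B$, that $n=m$, and that the
lists $(\sigma_i(x))$ and $(\tau_j(x))$ agree up to order for each $x\in X$.

For each pair of distinct maps $\rho,\rho'$ among the $\sigma_i$ and $\tau_j$, choose $f\in A$
with $f\circ\rho-f\circ\rho'\ne0$. The product of these finitely many differences is a non-zero
element of $A$. Pick a point $x$ at which it does not vanish. Distinct maps take distinct values
at $x$. So a permutation which matches the two lists at $x$ matches the maps themselves.
\end{proof}

We finish with two special cases. When $\sigma$ is the identity, $A\times_\sigma\bZ_+=A[\bD]$.
So Theorem~\ref{T:one} contains a cancellation law.

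\begin{corollary}
If $A$ and $B$ are uniform algebras and $A[\bD]$ is isomorphic to $B[\bD]$, then $A$ is
isomorphic to $B$.
\end{corollary}

\begin{corollary}
Let $d\ge2$, and let $\sigma$ and $\tau$ be finite tuples of continuous self-maps of $\ol{\bB}_d$
which are holomorphic on $\bB_d$. Then $\A(A(\bB_d),\sigma)$ and $\A(A(\bB_d),\tau)$ are
algebraically isomorphic if and only if a biholomorphic automorphism of the ball conjugates
$\sigma$ to a permutation of $\tau$.
\end{corollary}

\begin{proof}
The ball algebra has no zero divisors, and its automorphisms are induced by biholomorphic maps.
By Theorems~\ref{T:one} and \ref{T:many}, it is enough to show that it is not of the form $K[\bD]$.
If it were, the disc coordinate would be a non-constant function $f$ of modulus one on the Shilov
boundary, which is the sphere. By Hartogs' theorem, $1/f$ would extend from a neighbourhood of the
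sphere in $\bB_d$ to the whole ball. Then $|f|=1$ everywhere by the maximum principle, so $f$ would
be constant.
\end{proof}

\end{document}
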